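\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Modified electromagnetic transmission eigenvalues\\ stably determine the far field operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Modified transmission eigenvalues can be computed from scattering data at one frequency and have been proposed as target signatures for nondestructive testing. We show that they can identify the target. We construct a strictly convex auxiliary domain, arbitrarily close to a ball, on which a single spectrum of the electromagnetic problem of Cogar and Monk determines the far field operator of every admissible medium, and hence determines a continuously differentiable scalar permittivity. No symmetry, smallness or genericity of the medium is assumed, and absorption is allowed. The determination is stable: the finitely many eigenvalues of modulus at most $1/\delta$, known to within $\delta$, give the far field operator to within $C\delta^\alpha$. The proof rests on a trace formula for a boundary that carries weak diffraction gratings.
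\end{abstract}

\noindent\textbf{Key words.} inverse scattering, inverse spectral problems, modified transmission eigenvalues, trace formula, Maxwell's equations

\noindent\textbf{AMS subject classifications.} 35P20, 35P25, 35Q61, 35R30

\section{Introduction}

A target signature is a list of numbers, computed from scattering data, whose variation should reveal a change in a material. Several signatures arise from comparing the data at a fixed wave number $k>0$ with those of an artificial scatterer occupying a domain $B$ around the medium. This idea led to Stekloff eigenvalues in \cite{CCMM16,CLM} and to modified transmission eigenvalues in \cite{ACH,CCMM17}. For Maxwell's equations, Cogar and Monk \cite{CM} call $\eta\in\mathbb C$ a \emph{modified electromagnetic transmission eigenvalue} if there is a nonzero solution $(w,v,p)$, with $p$ taken modulo constants, of
\begin{subequations}\label{mit}
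\begin{align}
\curl\curl w-k^2\eps w&=0\ \text{ in }B,\\
\curl\gamma^{-1}\curl v-k^2\eta v+k^2\nabla p=0,\qquad \dv v&=0\ \text{ in }B,\\
\nu\times(w-v)=0,\qquad \nu\times(\curl w-\gamma^{-1}\curl v)=0,\qquad \nu\cdot v&=0\ \text{ on }\partial B.
\end{align}
\end{subequations}
Here $\eps$ is the relative permittivity and $\nu$ is the outward normal. The constant $\gamma>0$, $\gamma\ne1$, and the domain $B$ are chosen by the user. Cogar and Monk proved that the eigenvalues are discrete, that they exist when $\eps$ is real, and that they can be detected from far field data. They also computed an example in which the eigenvalues move when $\eps$ changes.

The value of a signature depends on the converse question. Must every flaw move an eigenvalue, and do the eigenvalues determine the medium? To our knowledge, uniqueness of a variable coefficient has been proved only under spherical symmetry; see \cite{GPS} for scalar modified transmission eigenvalues and \cite{AGP,MP} for classical ones. Other work obtains perturbation formulas, bounds or numerical estimates of the coefficient (cf.\ \cite{ACH,CCMM17,Harris}). The multidimensional Borg--Levinson theorem \cite{NSU} needs boundary values of the eigenfunctions in addition to the eigenvalues.

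The simplest example shows that the answer depends on $B$. If $B$ is a ball, then \eqref{mit} is invariant under rotations. A flaw can then be carried around the center without moving any eigenvalue, for any $k$ and any $\gamma$.

We prove that an arbitrarily small perturbation of the ball removes not only this ambiguity but every other one. We construct one domain $B$, independent of $k$, $\gamma$ and the medium, for which the spectrum of \eqref{mit} determines the entire far field operator. The medium may be discontinuous, anisotropic and absorbing. Moreover, finitely many inexact eigenvalues determine the far field operator with H\"older stability (Theorem \ref{main}).

The mechanism is the following. For large $\eta$ the field $v$ is a short wave, while $w$ keeps the wave number $k$. A smooth field $w$ therefore launches $v$ only along the normal to $\partial B$. A weak grating at $x\in\partial B$ deflects part of this wave towards another point $y\in\partial B$, where a second grating turns it back into a smooth field. This path contributes to a trace formula at the length $|x-y|$, and its coefficient is one component of the Calder\'on kernel of the medium at $(x,y)$. A lacunary sequence of gratings samples this component on an open set, and the static distortion of the magnetic field by the same gratings reveals the other components.

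Several tools are classical. The perturbative treatment of gratings goes back to Rayleigh \cite{Rayleigh} and the relation between spectra and lengths of rays to the Poisson formula (cf.\ \cite{GM}). We study resolvents at logarithmic distance from the real axis, as in \cite{Zelditch}, and we use a variational identity of Kohn type \cite{Kohn}.

In Section \ref{s2} we state the main theorem and construct $B$. Section \ref{s3} relates the eigenvalues to a nonhomogeneous version of \eqref{mit}. The trace formula is proved in Section \ref{s4} and the main theorem in Section \ref{s5}. Section \ref{s6} lists open questions, and an appendix contains the geometrical optics constructions.

\section{The physical scattering problem and the auxiliary domain}\label{s2}

We fix balls $\Omega\Subset\Omega_1\Subset\Omega_2\Subset\{|x|<1\}$ centered at the origin, and $B$ will contain $\overline{\Omega_2}$. Since $k$ is arbitrary, the unit radius is only a normalization. Dot products and forms are bilinear throughout, and $\|\cdot\|$ is the $L^2(B)$ norm when applied to a field. We put
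\[
e_\eps(u,u')=\int_B(\curl u\cdot\curl u'-k^2\eps u\cdot u')\,dx.
\]
The physical problem is to solve $\curl\curl E-k^2\eps E=0$ in $\mathbb R^3$, with $E$ the sum of a plane wave and a radiating field. Its far field patterns form the kernel of the far field operator $\mathbf F_\eps$ on $L^2_t(\mathbb S^2)$ (cf.\ \cite{CK}).

\begin{assumption}\label{ass}
The permittivity is a complex scalar or symmetric matrix function with $\eps=1$ outside $\Omega$, $\Im\eps\ge0$ and $\|\eps\|_\infty\le M$. The physical problem is well posed, with $\|E\|\le M$ for plane waves of unit amplitude. The form $e_\eps$ defines an isomorphism of $H_0(\curl,B)$ onto its dual whose inverse has norm at most $M$.
\end{assumption}

The last condition excludes interior Maxwell eigenvalues, as does \cite[Assumption 3.1]{CM}. Every medium admitted in \cite{CM} with contrast supported in $\Omega$ satisfies Assumption \ref{ass} for some $M$.

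Eigenvalues are repeated according to algebraic multiplicity (see Section \ref{s3}). For $0<\delta<1$ we call two spectra \emph{$\delta$-close} if, after deleting some eigenvalues of modulus greater than $1/\delta$ from each, the remaining ones can be paired so that paired eigenvalues differ by at most $\delta$. We will see that this is a condition on $O(\delta^{-3/2})$ eigenvalues.

\begin{theorem}\label{main}
For every $m\ge2$ there is a strictly convex $C^m$ domain $B$, arbitrarily close in $C^m$ to the unit ball, with the following property. For all $k,\gamma,M>0$ with $\gamma\ne1$ there are $C,\alpha>0$ such that, if $\eps_0$ and $\eps_1$ satisfy Assumption \ref{ass} and their spectra for \eqref{mit} are $\delta$-close, then
\[
\|\mathbf F_{\eps_0}-\mathbf F_{\eps_1}\|\le C\delta^\alpha .
\]
The exponent $\alpha$ is independent of $\gamma$ and $M$.
\end{theorem}

\begin{corollary}\label{cor}
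For this domain, suppose that $\eps_0,\eps_1$ satisfy Assumption \ref{ass} and that their spectra coincide apart from finitely many eigenvalues. Then $\mathbf F_{\eps_0}=\mathbf F_{\eps_1}$. If $\eps_0,\eps_1$ are scalar $C^1$ functions with positive real part, then $\eps_0=\eps_1$.
\end{corollary}

We now construct $B$. Take two points of the unit sphere at distance $0.3$, and let $O_1,O_2$ be balls of a small absolute radius $r_0$ around them. We may assume that $m$ is large. Given large numbers $A$, $Q$ and $\rho_1$, we set
\begin{equation}\label{scales}
\tau_j=\rho_j^Q,\qquad \kappa_j=\tau_j^{-A/5},\qquad r_j=\rho_j^{-10},\qquad \rho_{j+1}=\tau_j^A\qquad(j\ge1).
\end{equation}
We start from $g_0=1-|x|$ and define $g_j$ inductively. At step $j$ we drop the index in \eqref{scales} and write $\Gamma=\{g_{j-1}=0\}$.

Choose $O(\rho^4)$ pairs $(x_\mu,y_\mu)$ that are $\rho^{-1}$-dense in $(\Gamma\cap O_1)\times(\Gamma\cap O_2)$. We require that all the points be $\rho^{-6}$-separated, and that the lengths $L_\mu=|x_\mu-y_\mu|\in[0.29,0.31]$ be $\rho^{-6}$-separated as well. To achieve this, take a $(2\rho)^{-1}$-dense set and move its pairs in turn by at most $(2\rho)^{-1}$. The available positions have measure of order $\rho^{-4}$, and the earlier pairs exclude only $O(\rho^4\rho^{-6}\rho^{-3})$.

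Fix a smooth $\chi\ge0$ supported in the unit ball and equal to $1$ for $|x|\le1/2$. With $\theta_\mu=(y_\mu-x_\mu)/L_\mu$ we define
\begin{equation}\label{grating}
\Psi_j(x)=\kappa\sum_\mu\Big[\chi\Big(\frac{x-x_\mu}{r}\Big)+\chi\Big(\frac{x-y_\mu}{r}\Big)\Big]\cos(\tau\theta_\mu\cdot x),\qquad g_j=g_{j-1}-\Psi_j,
\end{equation}
and finally $B=\{\lim g_j>0\}$. For $Q\ge10$ we have $\|\Psi_j\|_{C^l}\le C_l\kappa\tau^l$. If $A\ge5(m+1)$ and $\rho_1$ is large, then $\sum\|\Psi_j\|_{C^m}$ is as small as we wish. Thus $\partial B$ and all the surfaces $\Gamma$ are $C^m$-close to the sphere. Near the sphere we also have
\begin{equation}\label{geom}
|\nabla^l g_{j-1}|\le C_l\rho^{l-1}\qquad\text{for every }l\ge1.
\end{equation}

\begin{remark}[Conventions]\label{conv}
The constants $C,c_0>0$ may depend on $B,\Omega,k,\gamma,M$, but not on $j$, $\delta$ or the media, and $j$ is always large. The letter $N_0$ denotes absolute constants. We write $X\lesssim Y$ if $|X|\le C\rho^NY$ with $N$ depending only on $A$. A function is \emph{moderate} if its derivatives up to any fixed order are $\lesssim1$. An error is \emph{negligible} if it is $O(\tau^{-A})$, together with as many derivatives as are used. We fix $A$ large compared with $m$ and all $N_0$. Only finitely many exponents $N$ then occur, and we fix $Q$ so large that all the resulting powers of $\rho$ are below $\tau^{1/4}$. These choices do not involve $k$, $\gamma$ or $M$.
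\end{remark}

\section{The modified interior transmission problem}\label{s3}

We set $\lambda=k^2\gamma\eta$ and absorb $k^2$ into $p$. As in \cite{CM}, let $\mathcal H$ consist of the triples $U=(w,v,p)\in H(\curl,B)^2\times H^1(B)/\mathbb C$ with $w-v\in H_0(\curl,B)$. Problem \eqref{mit} reads $a_\lambda(U,\cdot)=0$ on $\mathcal H$, where
\[
a_\lambda(U,U')=\int_B\big[\gamma^{-1}(\curl v\cdot\curl v'-\lambda v\cdot v')+\nabla p\cdot v'+v\cdot\nabla p'\big]dx-e_\eps(w,w').
\]
Let $Wv$ be the solution of $\curl\curl w=k^2\eps w$ in $B$ with the same tangential trace as $v$, and let
\[
b_\lambda(v,v')=\int_B(\curl v\cdot\curl v'-\lambda v\cdot v')\,dx-\gamma e_\eps(Wv,Wv').
\]
The space $X$ of fields in $H(\curl,B)$ orthogonal to all gradients embeds in $H^1(B)$ (cf.\ \cite{Monk}).

For $J\in L^2(B)$, let $w^J\in H_0(\curl,B)$ solve $\curl\curl w^J-k^2\eps w^J=J$, and put $H^J=\curl w^J\in X$. Green's formula gives
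\begin{equation}\label{fJ}
f_J(v):=\int_BJ\cdot Wv\,dx=\int_{\partial B}(\nu\times H^J)\cdot v\,ds .
\end{equation}
By duality and the trace inequality,
\begin{equation}\label{Wv}
\|Wv\|^2\le C\|v\|_{L^2(\partial B)}^2\le C\|v\|\,\|v\|_X\qquad(v\in X).
\end{equation}
Outside $\Omega$, Maxwell's equations with prescribed tangential trace reduce to the vector Helmholtz equation with $\nu\times u$ and $\dv u$ prescribed on the boundary. This problem is elliptic. In particular, if $J$ is supported in $\Omega_1$, then $w^J$ is bounded by $C\|J\|$ in $C^4(\overline B\setminus\Omega_2)$.

\begin{lemma}\label{res}
If $\Im\lambda\le-1$, then $b_\lambda$ has an inverse $R(\lambda):X'\to X$ of norm at most $C|\lambda|^2$, and $a_\lambda$ has an inverse $\mathcal H'\to\mathcal H$ of norm at most $C|\lambda|^4$.
\end{lemma}

\begin{proof}
Let $v\in X$, $w=Wv$ and $b_\lambda(v,\cdot)=f$. We have
\begin{equation}\label{imag}
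\Im b_\lambda(v,\bar v)=\gamma k^2\int_B(\Im\eps)w\cdot\bar w\,dx-\Im\lambda\,\|v\|^2,
\end{equation}
so $\|v\|^2\le\|f\|_{X'}\|v\|_X$. We next compute modulo $O(\|v\|\|v\|_X)$, using \eqref{Wv}. Since $e_\eps(w,\bar v-\bar w)=0$, we have $\int\curl w\cdot\curl\bar v=\|\curl w\|^2$, and hence $\|\curl w\|^2\le\|\curl v\|^2$. If $\gamma<1$, it follows that $\Re b_0(v,\bar v)\ge(1-\gamma)\|\curl v\|^2$. If $\gamma>1$, let $Pw\in X$ be $w$ minus its gradient part. Since $e_\eps(w,Wv')=e_\eps(w,v')$,
\[
\Re b_0(v,\bar v-2P\bar w)=\|\curl v\|^2+(\gamma-2)\|\curl w\|^2\ge\min(1,\gamma-1)\|\curl v\|^2 .
\]
In both cases $\|v\|_X\le C(\|f\|_{X'}+|\lambda|\|v\|)$, and therefore $\|v\|_X\le C|\lambda|^2\|f\|_{X'}$. As $b_\lambda$ is symmetric, this estimate implies invertibility.

For $U\in\mathcal H$ write $v=v_0+\nabla\varphi$ and $w=Wv+u$, with $v_0\in X$ and $u\in H_0(\curl,B)$. Then
\[
a_\lambda(U,U')=\gamma^{-1}b_\lambda(v,v')-e_\eps(u,u')+\int_B(\nabla p\cdot\nabla\varphi'+\nabla\varphi\cdot\nabla p')\,dx,
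\]
and we solve successively for $u$, $\varphi$, $v_0$ and $p$.
\end{proof}

The last formula shows that the eigenvalues $\lambda_l=k^2\gamma\eta_l$ correspond to the eigenvalues $(\lambda_l-\lambda)^{-1}$ of $R(\lambda)$ on the $L^2$ closure of $X$. This defines their algebraic multiplicities. By \eqref{imag}, $\Im\lambda_l\ge0$. The embedding of $X$ in $L^2$ has singular values $O(l^{-1/3})$, and $R(-i)$ factors through this embedding and its transpose. Its singular values are therefore $O(l^{-2/3})$. Weyl's inequality and Lidskii's theorem (cf.\ \cite{Simon}) give
\begin{equation}\label{count}
\#\{l:|\lambda_l|\le\Lambda\}\le C\Lambda^{3/2}\quad(\Lambda\ge1),\qquad \tr R(\lambda)^2=\sum_l(\lambda_l-\lambda)^{-2}.
\end{equation}

To compare two media we join them by
\[
\eps_s=(1-s)\eps_0+s\eps_1+is(1-s)1_\Omega,\qquad0\le s\le1.
\]
The forms $e_{\eps_s}$ are uniformly invertible on $H_0(\curl,B)$. Near $s=0,1$ this follows by perturbation. For the other $s$, if $e_{\eps_s}(u,\cdot)=f$, then the imaginary part gives $\|u\|_{L^2(\Omega)}^2\le C\|f\|\|u\|_{H(\curl)}$. Comparison with $\eps_0$ gives $\|u\|_{H(\curl)}\le C(\|f\|+\|u\|_{L^2(\Omega)})$, and the claim follows. Thus all the estimates above hold uniformly in $s$.

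Let $\chi_0\in C_c^\infty(\Omega_1)$ equal $1$ near $\overline\Omega$. If $w=Wv$, then $\chi_0w=w^{I}$ with $I=[\curl\curl,\chi_0]w$. Near the support of $\nabla\chi_0$, the mean value theorem for the Helmholtz equation expresses $w$ as its convolution with a fixed radial test function. Hence $w\mapsto I$ is given by a smooth compactly supported kernel independent of $s$. We may thus write $I=\sum_l(\int J_l\cdot w)I_l$, with $J_l,I_l\in L^2(\Omega_1)$ and $\sum\|J_l\|\|I_l\|<\infty$. Setting $J_l'=k^2(\partial_s\eps_s)w^{I_l}$, we obtain
\begin{equation}\label{nuclear}
-\partial_s\big[e_{\eps_s}(Wv,Wv')\big]=k^2\int_B(\partial_s\eps_s)Wv\cdot Wv'\,dx=\sum_lf_{J_l}(v)f_{J_l'}(v'),
\end{equation}
where $\sum\|J_l\|\|J_l'\|\le C$. The form is symmetric, so we may symmetrize the list of pairs $(J_l,J_l')$.

If an expression is bilinear in $(J,J')$ and depends on the medium, we write $\av{\cdot}$ for its value at $(J_l,J'_l)$ and $\eps_s$, summed over $l$ and integrated over $s\in[0,1]$. Bounds that are uniform in $s$ and in $J,J'$ in the unit ball of $L^2(\Omega_1)$ pass to $\av{\cdot}$. From now on $J$ and $J'$ lie in this ball.

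Let $U=(w,v,p)$ solve $a_\lambda(U,U')=-\int J\cdot w'$ for all $U'\in\mathcal H$. We define
\begin{equation}\label{defs}
Y(\lambda)=\int_BJ'\cdot w\,dx,\qquad F(\lambda)=\av{Y(\lambda)},\qquad K(x,y)=\av{H^J(x)\otimes H^{J'}(y)}.
\end{equation}
By \eqref{fJ} and \eqref{nuclear}, $K$ is the kernel of the difference of the two Calder\'on operators, up to rotations of the tangent planes. It is tangential in both variables on $\partial B$. The function $F$ is determined by the spectra, up to an affine function.

\begin{lemma}\label{spec}
For $\Im\lambda\le-1$ we have
\begin{equation}\label{F2}
F''(\lambda)=\sum_l(\lambda_l(\eps_1)-\lambda)^{-2}-\sum_l(\lambda_l(\eps_0)-\lambda)^{-2}.
\end{equation}
If the spectra are $\delta$-close, $\delta\le\tau^{-3}$ and $|\lambda|\le4\tau^2$, then
$F(\lambda)=F(-i)+F'(-i)(\lambda+i)+O(\tau^7\delta^{1/2})$, and $|F(-i)|+|F'(-i)|\le C$.
\end{lemma}

\begin{proof}
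The decomposition in Lemma \ref{res} gives $Y=\int J'\cdot w^J-\gamma f_{J'}(Rf_J)$. Since $\partial_\lambda R=R^2$ and $\partial_sR=-R(\partial_sb_\lambda)R$, we see from \eqref{nuclear} that
\[
\partial_s\tr R^2=-2\gamma\sum_lf_{J_l'}(R^3f_{J_l})=-\gamma\,\partial_\lambda^2\sum_lf_{J_l'}(Rf_{J_l}).
\]
Integration in $s$ gives \eqref{F2}. By \eqref{count}, the deleted eigenvalues contribute $O(\delta^{1/2})$ to \eqref{F2}. The paired ones contribute at most $C\delta\sum|\lambda_l-\lambda|^{-3}\le C\delta\tau^3$, where the sum runs over both spectra. We integrate twice from $-i$. The last bound follows from Lemma \ref{res}.
\end{proof}

\section{A trace formula}\label{s4}

We now evaluate $F$ near the frequency of the $j$th generation of gratings. We write
\[
\lambda=\omega^2,\qquad\omega=-\tau+z,\qquad \mathbb D=\{|z|\le2\rho^9\},\qquad \mathcal C=\{\Im z=A\log\tau,\ |\Re z|\le\rho^9\}.
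\]
On $\mathcal C$ we have $\Im\lambda\le-1$, and a wave $e^{i\omega\ell}$ that has traveled a distance $\ell$ is damped by $\tau^{-A\ell}$. In particular, the distance $0.2$ gives the factor $\kappa$. Residuals are always estimated on $\mathcal C$.

Let $n$ be the inward normal to $\Gamma$ and $d$ the signed distance to $\Gamma$, positive inside. The function $d$ is moderate where $|d|<1/2$. For $x\in\Gamma$, let $x^\sharp$ be the nearby point of $\partial B$ on the normal line through $x$. Later generations displace the boundary by $O(\tau_{j+1}^{-1})$ in $C^m$. Hence
\begin{equation}\label{lift}
x^\sharp=x+\psi(x)n(x)+O(\kappa^2\tau^{N_0}),\qquad\psi=\Psi_j/|\nabla g_{j-1}|,
\end{equation}
together with a fixed number of derivatives.

We call each $x_\mu$ and $y_\mu$ a \emph{center}. A center $x_*$ has the inward direction $\theta_*=\theta_\mu$ or $-\theta_\mu$, respectively. Near it,
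\[
\psi=\psi^++\psi^-,\qquad\psi^\pm=\tfrac12\psi_*e^{\mp i\tau\theta_*\cdot x},\qquad\psi_*=\kappa\chi_*/|\nabla g_{j-1}|,\qquad\chi_*=\chi((x-x_*)/r).
\]
Given unit vectors $n$ and $\theta$, write $\theta=\sigma t+cn$ with $t\perp n$, $|t|=1$ and $\sigma>0$, and put $t^\perp=n\times t$. For all the directions that we use, $c$ is close to $0.15$. We define
\begin{equation}\label{V}
V(n,\theta)h=(h\cdot t^\perp)t^\perp+\beta\,(h\cdot t)(ct-\sigma n),\qquad\beta=\frac{1-i(1-\gamma)\sigma}{c+i\gamma\sigma}.
\end{equation}

We seek $U$ in the form $v=E+\nabla q$, $p=\gamma^{-1}\omega^2q$. The equations become
\begin{equation}\label{pde}
\curl\curl w-k^2\eps w=J,\qquad\curl\curl E=\omega^2E,\qquad\Delta q=0.
\end{equation}
With the subscript $T$ denoting tangential parts, the boundary conditions are
\begin{equation}\label{bc}
(w-v)_T=0,\qquad(\curl w-\gamma^{-1}\curl v)_T=0,\qquad n\cdot v=0 .
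\end{equation}
The next three lemmas are proved in the Appendix. The fields in them extend across $\Gamma$ to $B$, and all amplitudes are holomorphic in $z\in\mathbb D$. We write $h$ for the field $H^J$ of the smooth domain bounded by $\Gamma$.

\begin{lemma}[The normal wave]\label{normal}
Up to negligible errors, \eqref{pde} has a solution satisfying \eqref{bc} on $\Gamma$, with $E$ defined for $d<1/2$. The functions $\omega e^{-i\omega d}E$ and $\omega^2q$ are moderate. The field $w$ is holomorphic in $z$, bounded in $H(\curl)$, and moderate outside $\Omega_2$. To leading order, $\curl w=\gamma^{-1}\curl v=h$ on $\Gamma$.
\end{lemma}

To first order in $\psi$, the tangential trace of a field $u$ on $\partial B$ pulls back under \eqref{lift} to $u_T+D_\psi u$, where $D_\psi u=\psi\curl u\times n+\nabla_T(\psi\,n\cdot u)$. The inward normal becomes $n-\nabla_T\psi$. We therefore correct the normal wave by fields that satisfy, on $\Gamma$,
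\begin{equation}\label{lin}
\begin{gathered}
(\dot w-\dot v)_T=-D_\psi(w-v),\qquad n\cdot\dot v=\nabla_T\psi\cdot v-\psi\,n\cdot\partial_nv,\\
(\curl\dot w-\gamma^{-1}\curl\dot v)_T=-D_\psi(\curl w-\gamma^{-1}\curl v).
\end{gathered}
\end{equation}

\begin{lemma}[The diffracted waves]\label{beams}
For each center and each sign there is a solution $(\dot w,\dot E,\dot q)$, up to negligible errors, of \eqref{pde} with $J=0$ and of \eqref{lin} with $\psi^\pm$ in place of $\psi$. The fields $\dot w,\dot q$ are supported within $O(r)$ of $x_*$, and are holomorphic and $O(\kappa\tau^{N_0})$ on $\mathbb D$. The field $\dot E$ is $\kappa e^{i\omega\phi}$ times a moderate amplitude supported within $O(r)$ of the ray from $x_*$ with direction $\pm\sigma t+cn$. Here $|\nabla\phi|=1$ and $\phi=|x-x_*|+O(r)$.

For the plus sign, $\phi=\theta_*\cdot(x-x_*)$ along the whole ray. The leading amplitude is orthogonal to $\theta_*$ and constant in the direction $\theta_*$, and to leading order
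\begin{equation}\label{launch}
\theta_*\times\dot E=-\gamma\psi^+V(n,\theta_*)h\quad\text{on }\Gamma .
\end{equation}
For the minus sign, $\dot E$ is defined for $\phi<3\ell_0$, where $\ell_0<0.01$ is an absolute constant.
\end{lemma}

We call these two fields $\dot E$ the \emph{direct} and the \emph{mirror} beam. The gratings also affect the field $H^J$ of $B$ itself.

\begin{lemma}[The static field]\label{static}
Let $x\in\Gamma$ with $|x-x_*|\le r$, write $\theta_*=\sigma t+cn(x)$, and put $\vartheta=\tau\theta_*\cdot x$. Then, with errors $\lesssim\kappa$,
\[
H^J(x^\sharp)=h+\tau\sigma\psi_*(h\cdot t)(t\cos\vartheta-n\sin\vartheta),\qquad-\nu(x^\sharp)=n+\tau\sigma\psi_*\,t\sin\vartheta .
\]
\end{lemma}

To isolate one path length $L$ we use the Gaussian filter
\[
\mathcal T_LY=\frac1{\sqrt{2\pi}\,\rho^8}\int_{\mathcal C}Y\,e^{-izL}e^{-z^2/(2\rho^{16})}\,dz,
\qquad|\mathcal T_LY|\le C\tau^{AL}\sup_{\mathcal C}|Y| .
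\]
We say that a quantity has \emph{delay} in a bounded set $I\subset\mathbb R$ if it is an average of functions $e^{iz\ell}G(z)$, where $\ell\in I$ and $G$ is holomorphic on $\mathbb D$ and bounded by a fixed power of $\tau$. Delays add under multiplication.

\begin{lemma}\label{filter}
If $Y$ has delay at distance at least $\rho^{-7}$ from $L$, then $\mathcal T_LY$ is negligible. If $Y=e^{izL}G(z)$ with $G$ as above, then $\mathcal T_LY$ is a weighted mean of $G$ over $[-\rho^9,\rho^9]$, up to a negligible error.
\end{lemma}

\begin{proof}
For the first claim, move the contour to $\Im z=\pm\rho^9/2$, taking the sign of $\ell-L$. On the new segment and on the vertical sides, the integrand is at most $e^{-3\rho^2/8}$ times a power of $\tau=\rho^Q$. For the second claim, move the contour to the real axis.
\end{proof}

For $x\in\partial B$ near $O_1$ and $y\in\partial B$ near $O_2$, let $\theta=(y-x)/|y-x|$ and
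\begin{equation}\label{f}
\mathcal K(x,y)=\av{V(-\nu(x),\theta)H^J(x)\cdot V(-\nu(y),-\theta)H^{J'}(y)}.
\end{equation}
This is a linear combination of the entries of $K(x,y)$, and its Lipschitz norm is at most $C$.

\begin{theorem}\label{trace}
For each pair of the $j$th generation there is a number $I_\mu\ge c_0\kappa^2r^2$, depending only on $B$, such that
\[
\mathcal T_{L_\mu}F=i\gamma\tau I_\mu\big(\mathcal K(x_\mu^\sharp,y_\mu^\sharp)+O(\rho^{-1})\big).
\]
\end{theorem}

\begin{proof}
\emph{Step 1: continuation of the mirror beams.} A mirror beam may pass through a caustic, so we continue it by a potential. Cut it off in $\ell_0\le\phi\le2\ell_0$. Up to negligible errors, applying $\curl\curl-\omega^2$ to the result gives a source $e^{i\omega\phi}S$, where $S/(\kappa\tau)$ is moderate and supported in the cutoff region. Add the field
\[
-(1+\omega^{-2}\nabla\dv)\int\frac{e^{i\omega(|x-y|+\phi(y))}}{4\pi|x-y|}S(y)\,dy .
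\]
The sum solves $\curl\curl E=\omega^2E$, and hence $\dv E=0$, up to negligible errors.

Consider the part of the ray that starts at the source. If $x$ is at distance at least $r_0$ from it, then the $y$-gradient of the phase is bounded below, and the added field is negligible by integration by parts. We may therefore cut it off to the $2r_0$-neighborhood of this half-line. Since $r_0\ll\ell_0$, it then vanishes on $\partial B$ within distance $0.21$ of $x_*$. Each beam now has delay at least $|x-x_*|-O(r)$ at $x$. On its support in the shell $0.2\le|x-x_*|\le0.21$, the delay is at most $0.22$ and $d\le0.02$, because a chord of length $0.31$ in the unit ball has depth less than $0.013$.

\emph{Step 2: a trial field.} Cut off the field $E$ of the normal wave in $0.4\le d\le0.41$. Multiply each beam by a cutoff $\zeta$ that equals $1$ for $|x-x_*|\le0.2$ and $0$ for $|x-x_*|\ge0.21$. Add all the fields and restrict them to $B$. By \eqref{lift}, \eqref{lin} and Taylor's formula, the sum satisfies \eqref{bc} on $\partial B$ with errors $O(\kappa^2\tau^{N_0})$ in $C^1$. These errors have delay zero, since the phases involved are $O(r)$ on $\partial B$ and $|z|r\le2/\rho$ on $\mathbb D$. Remove the error in the first condition by adding a fixed linear extension of it to the component $w$. This gives $\tilde U=(\tilde w,\tilde E+\nabla\tilde q,\tilde p)\in\mathcal H$, in which $\tilde w$, $\tilde q$ and $\tilde p$ have delay zero.

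By Green's formula, the residual $\mathcal R=a_\lambda(\tilde U-U,\cdot)$ is, up to a negligible functional,
\begin{equation}\label{resid}
\mathcal R(w',v',p')=\int\big[\gamma^{-1}(\curl\curl-\omega^2)\tilde E\cdot v'-(\dv\tilde E)p'\big]dx+\mathcal R_0(w',v',p').
\end{equation}
In the integral we keep only the commutators with the cutoffs of this step. The functional $\mathcal R_0$ has delay zero and norm $O(\kappa^2\tau^{N_0})$, and it involves only $w'$ and the boundary values of $v'$ and $p'$. At its cutoff the normal wave is damped by $\kappa^2$. A beam starts with size $\kappa$ and is damped by another factor $\kappa$ at its cutoff. Thus $\|\mathcal R\|_{\mathcal H'}=O(\kappa^2\tau^{N_0})$.

\emph{Step 3: the variational identity.} From now on primes denote the objects built from $J'$. Since $a_\lambda$ is symmetric,
\[
Y-\int_BJ'\cdot\tilde w\,dx=\mathcal R(U')=\mathcal R(\tilde U')-\mathcal R(\tilde U'-U').
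\]
By Lemma \ref{res}, the last term is $O(\kappa^4\tau^{N_0})$. Applying $\mathcal T_{L_\mu}$ to it, and to all the negligible errors, gives
\[
O(\kappa^4\tau^{0.31A+N_0})=O(\kappa^2\tau^{N_0-0.09A})=O(\kappa^2/\tau).
\]
The integral on the left has delay zero. It remains to filter $\mathcal R(\tilde U')$.

\emph{Step 4: the terms removed by the filter.} The term $\mathcal R_0(\tilde U')$ has delay zero. The terms from the cutoff of the normal wave have delay at least $0.39$. The cutoff of a beam, paired with $\tilde q'$, $\tilde p'$ or the normal wave, gives delay at most $0.24$. Paired with a beam from the same ball $O_1$ or $O_2$, it gives delay at least $0.38$. Since $L_\mu\in[0.29,0.31]$, Lemma \ref{filter} removes all these terms.

A mirror beam from one ball travels away from the other ball, because $c^2-\sigma^2<0$. Its support therefore does not meet the beams from the other ball. We are left with direct beams from $x_{\mu'}$ and $y_{\mu''}$.

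Suppose that $\mu'\ne\mu''$ and that the two supports meet. Then $|\theta_{\mu'}-\theta_{\mu''}|\ge r$. Otherwise the two lines, which are transversal to $\Gamma$, would give $|x_{\mu'}-x_{\mu''}|=O(r)$, contrary to the separation of the centers. The integrand is then $e^{-i\tau(\theta_{\mu'}-\theta_{\mu''})\cdot x}$ times a moderate function with compact support in $B$, so the integral is negligible on $\mathcal C$. If $\mu'=\mu''$, the delay is $L_{\mu'}$. By the separation of the lengths, only $\mu'=\mu$ survives the filter.

\emph{Step 5: the main term.} Let $\theta=\theta_\mu$, let $\dot E$ be the direct beam from $x_\mu$ for $J$, and let $\dot E'$ be the direct beam from $y_\mu$ for $J'$. The cutoff of $\dot E'$ equals $1$ where the cutoff $\zeta$ of $\dot E$ varies. To leading order,
\[
[\curl\curl,\zeta]\dot E=i\omega\big(\theta(\nabla\zeta\cdot\dot E)-2(\theta\cdot\nabla\zeta)\dot E\big),\qquad\theta\cdot\dot E'=0 .
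\]
Consider a line parallel to $\theta$ that meets $\Gamma$ at $x$ near $x_\mu$ and at $y$ near $y_\mu$. By \eqref{launch}, the leading part of $\dot E\cdot\dot E'$ on this line is the constant
\[
-\tfrac14\gamma^2\psi_*(x)\psi_*(y)\,e^{iz|x-y|}\;V(n(x),\theta)h(x)\cdot V(n(y),-\theta)h'(y),
\]
and $\theta\cdot\nabla\zeta$ integrates to $-1$. Let $I_\mu$ be the integral of $\psi_*(x)\psi_*(y)$ over the plane of such lines. Transversality gives $I_\mu\ge c_0\kappa^2r^2$.

For real $z\in\mathbb D$ we have $e^{iz|x-y|}=e^{izL_\mu}(1+O(\rho^{-1}))$, and the lower order terms are $\lesssim\kappa^2$. By Lemma \ref{static} and the $C^1$ bound for $H^J$, we may replace $n,h,h'$ by $-\nu,H^J,H^{J'}$ at $x_\mu^\sharp$ and $y_\mu^\sharp$, with error $O(\rho^{-1})$. By Lemma \ref{filter}, this term contributes
\[
\tfrac12i\gamma\tau I_\mu\big(V(-\nu,\theta)H^J(x_\mu^\sharp)\cdot V(-\nu,-\theta)H^{J'}(y_\mu^\sharp)+O(\rho^{-1})\big)
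\]
to $\mathcal T_{L_\mu}Y$. The beam from $y_\mu$ for $J$ gives the same expression with $J$ and $J'$ exchanged. Applying the symmetric average $\av{\cdot}$ completes the proof.
\end{proof}

\section{Determination of the far field operator from the eigenvalues}\label{s5}

Affine functions of $\lambda$ have delay zero. If the spectra are $\delta$-close and $\delta\le\tau^{-3}$, then Lemma \ref{spec} and Theorem \ref{trace} give $|\mathcal K(x_\mu^\sharp,y_\mu^\sharp)|\le C(\rho^{-1}+\tau^A\delta^{1/2})$. Let $\|\mathcal K\|_\infty$ be the supremum of $|\mathcal K|$ over $(\partial B\cap O_1)\times(\partial B\cap O_2)$. Since the pairs are $\rho^{-1}$-dense,
\begin{equation}\label{small}
\|\mathcal K\|_\infty\le C\rho_j^{-1}\qquad\text{if }\delta\le\tau_j^{-4A}.
\end{equation}
The function $\mathcal K$ is only one combination of the four tangential entries of $K$. We now use the gratings a second time to separate them. Let $O_1',O_2'$ be the balls concentric with $O_1,O_2$ and of half the radius.

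\begin{lemma}\label{pol}
For all large $j$ we have
$|K|\le C\big(\rho_j^{-1}+\kappa_j^{-2}\|\mathcal K\|_\infty\big)$ on $(\partial B\cap O_1')\times(\partial B\cap O_2')$.
\end{lemma}

\begin{proof}
Take centers $x_*$ and $y_*$ of generation $j$ close to $O_1'$ and $O_2'$, not necessarily from the same pair. We use the notation of Lemma \ref{static}, with primes at $y_*$. The expression averaged in \eqref{f}, evaluated at $(x^\sharp,y^\sharp)$, is a smooth function $S(Z,Z')$ of $Z=(x^\sharp,-\nu,H^J)$ and $Z'=(y^\sharp,-\nu,H^{J'})$. By Lemma \ref{static}, $Z=Z_0+Z_1$, where $Z_0=(x,n,h)$ is moderate and, with an error $\lesssim\kappa$,
\[
Z_1=\tau\sigma\psi_*\big[\cos\vartheta\,\big(0,0,(h\cdot t)t\big)+\sin\vartheta\,\big(0,t,-(h\cdot t)n\big)\big].
\]
Taylor's formula gives, with an error $\lesssim(\kappa\tau)^3$,
\[
S(Z,Z')=S(Z,Z_0')+S(Z_0,Z')-S(Z_0,Z_0')+\partial_Z\partial_{Z'}S(Z_0,Z_0')[Z_1,Z_1'].
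\]
Multiply by $r^{-4}\chi_*\chi_*'\cos\vartheta\cos\vartheta'$ and integrate over $\Gamma\times\Gamma$. Each of the first three terms is moderate in at least one variable. Its contribution is negligible, since $\vartheta$ and $\vartheta'$ have tangential gradients at least $\tau/2$. For the same reason the terms containing a sine are negligible, and each $\cos^2$ may be replaced by $1/2$. Freezing the coefficients at the centers and applying $\av{\cdot}$, we find
\[
\big|t\cdot K(x_*^\sharp,y_*^\sharp)t'\big|\;\big|V(n,\theta)t\cdot V(n',-\theta)t'\big|\le C\big(\rho^{-1}+(\kappa\tau)^{-2}\|\mathcal K\|_\infty\big),
\]
where $\theta$ is the direction from $x_*$ to $y_*$.

For a chord of the unit sphere, the vectors $ct-\sigma n$ at its two ends coincide. The product in the second factor is therefore $\beta^2+O(r_0)$. By \eqref{V}, $|\beta|$ is bounded above and below, and its derivatives in $(c,\sigma)$ are bounded, uniformly in $\gamma>0$. Hence this factor is bounded below.

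Finally, fix $x\in\partial B\cap O_1'$. As $y$ ranges over $\partial B\cap O_2$, the tangential direction of $y-x$ at $x$ sweeps out an angle bounded below. Choose two such directions at a fixed angle. By the density of the pairs, each is within $O(\rho^{-1})$ of the vector $t$ of some center at distance $O(\rho^{-1})$ from $x$. The same holds in $O_2'$. Since $K$ is Lipschitz and tangential, the four resulting estimates bound all its entries.
\end{proof}

We use \eqref{small} with $j+1$ in place of $j$, and note that $\kappa_j^{-2}\rho_{j+1}^{-1}\le\rho_j^{-1}$. Lemma \ref{pol} gives $|K|\le C\rho_j^{-1}$ whenever $\delta\le\tau_{j+1}^{-4A}$. For small $\delta$, take the largest such $j$. Then $\delta>\tau_{j+2}^{-4A}=\rho_j^{-4A^3Q^3}$, and so
\begin{equation}\label{Ksmall}
|K|\le C\delta^{1/(4A^3Q^3)}\qquad\text{on }(\partial B\cap O_1')\times(\partial B\cap O_2').
\end{equation}
For the remaining $\delta$ this holds because $K$ is bounded.

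To propagate this estimate we recall a special case of \cite[Theorem 1.7]{ARRV}. Let $u\in H^1$ solve $\Delta u+k^2u=0$ in a bounded connected Lipschitz domain, with $L^2$ norm at most $1$. Suppose that its Cauchy data on an open part of the boundary have norm at most $\delta'\le1$ in $H^{1/2}\times H^{-1/2}$. Then on any compact subset of the domain its $L^2$ norm is at most $C(\delta')^{\alpha'}$, where $C,\alpha'>0$ depend only on $k$ and the geometry.

\begin{proof}[Proof of Theorem \ref{main}]
In this proof ``small'' means bounded by $C$ times a positive power of $\delta$ that is independent of $\gamma$ and $M$. Let $u$ solve $\curl\curl u=k^2u$ in $B\setminus\overline{\Omega_2}$, with $\|u\|_{C^4}\le C$ and $\nu\times u=0$ on $\partial B$. Suppose that $\curl u$ is small on $\partial B\cap O_1'$ or on $\partial B\cap O_2'$. By interpolation, its tangential derivatives up to order two are small there. Since $k^2\nu\cdot u$ is the surface curl of $\curl u$, the field $u$ and its first tangential derivatives are small. The normal derivative is determined by these, by $\curl u$ and by $\dv u=0$, so it is small too. By the result just quoted and interior estimates, $u$ and its derivatives are small near a fixed sphere $\Sigma\subset B$ enclosing $\overline{\Omega_2}$.

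We apply this first to the columns of $\av{w^J(\cdot)\otimes H^{J'}(y)}$ for $y\in\partial B\cap O_2'$, using \eqref{Ksmall}. We then apply it to the rows of $\av{w^J(x)\otimes w^{J'}(\cdot)}$ for $x$ near $\Sigma$. It follows that $\av{w^J(x)\otimes w^{J'}(y)}$ and its derivatives are small on $\Sigma\times\Sigma$.

Let $E_0,E_1$ solve Maxwell's equations in $B$ for $\eps_0,\eps_1$. Integrating \eqref{nuclear} in $s$ gives
\begin{equation}\label{aless}
k^2\int_B(\eps_1-\eps_0)E_1\cdot E_0\,dx=e_{\eps_0}(E_1,E_0)-e_{\eps_1}(E_1,E_0)=\av{f_J(E_1)f_{J'}(E_0)}.
\end{equation}
By \eqref{fJ} and Green's formula between $\Sigma$ and $\partial B$, for $E=E_0$ or $E_1$,
\[
f_J(E)=\int_\Sigma\big[(\nu\times\curl w^J)\cdot E-(\nu\times\curl E)\cdot w^J\big]ds.
\]
Hence \eqref{aless} is bounded by $C\delta^\alpha\|E_0\|\|E_1\|$. Now let $E_1$ be the total field of any plane wave of unit amplitude. Let $E_0$ be the total field of $\xi e^{-ik\hat x\cdot x}$, where $\xi\perp\hat x$ are unit vectors. The field $E_1-E_0^*$, where $E_0^*$ is the total field for $\eps_0$ with the same incident wave as $E_1$, is radiating and has the source $k^2(\eps_1-\eps_0)E_1$ in the medium $\eps_0$. By reciprocity, the left side of \eqref{aless} is $4\pi$ times the $\xi$-component of its far field pattern at $\hat x$. The kernel of $\mathbf F_{\eps_1}-\mathbf F_{\eps_0}$ is therefore uniformly $O(\delta^\alpha)$.
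\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{F2}, $F$ is an affine function plus finitely many terms $\pm\log(\lambda-\lambda_l)$. It therefore has delay zero for large $j$. Theorem \ref{trace} gives $\|\mathcal K\|_\infty=0$, and by Lemma \ref{pol} the estimate \eqref{Ksmall} holds for every $\delta$. Thus \eqref{aless} vanishes for all solutions $E_0,E_1$. The media have the same far field operator and the same Cauchy data on $\partial B$. Caro and Zhou \cite[Theorem 1.1]{CZ} proved that, on a bounded Lipschitz domain, the Cauchy data at one frequency determine a $C^1$ scalar permeability and permittivity (both positive) and conductivity (nonnegative), provided that these are known to first order on the boundary. Our media equal the vacuum near $\partial B$, so $\eps_0=\eps_1$.
\end{proof}

\begin{remark}
Theorem \ref{main} is also a guarantee of sensitivity. If a flaw changes the far field operator by $\Delta>0$, then the old and new spectra are not $\delta$-close for any $\delta<\min\{1,(\Delta/C)^{1/\alpha}\}$. Thus the flaw produces a shift that is at least polynomial in $\Delta$, among a number of eigenvalues that is at most polynomial in $1/\Delta$.
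\end{remark}

\section{Conclusion}\label{s6}

For a suitable auxiliary domain, the modified electromagnetic transmission eigenvalues at one wave number and one value of $\gamma$ contain all the information in the far field operator, and finitely many of them give it with H\"older stability. Since $B$ is artificial, choosing it requires no additional measurements.

The exponent $\alpha$ obtained here is very small, and we do not propose \eqref{grating} as a practical design. It would be useful to find the best exponent, and to know whether a simple analytic domain without symmetry has the same property. The proof also uses multiplicities, whereas the sampling method of \cite{CM} detects only the location of the eigenvalues. We do not know whether the locations suffice.

\section*{Appendix}

We first describe the formal solutions used in Lemmas \ref{normal}--\ref{static}. They have the form $e^{i\omega\phi}\sum\omega^{-l}u_l$, with one of three phases.
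\begin{itemize}
\item[(a)] $\phi=d$.
\item[(b)] $\phi$ is the real solution of $|\nabla\phi|=1$ with $\phi=\pm\theta_*\cdot(x-x_*)$ and $\partial_n\phi>0$ on $\Gamma$ near $x_*$. For the plus sign it is linear. For the minus sign it exists for an absolute distance $3\ell_0$ along the rays, since these are transversal to $\Gamma$ and the curvature is bounded.
\item[(c)] $\phi$ has the boundary values in (b), $\partial_n\phi=-i\sigma$ on $\Gamma$, and $\nabla\phi\cdot\nabla\phi$ vanishes to high order on $\Gamma$.
\end{itemize}
We use (a) and (b) for $\Delta+\omega^2$, and (c) for $\Delta+k^2$ and $\Delta$. The transport equations are
\[
(2\nabla\phi\cdot\nabla+\Delta\phi)u_l=i(\Delta+k_0^2)u_{l-1},
\]
with $k_0=k$ for $\Delta+k^2$ and $k_0=0$ otherwise. Since $\partial_n\phi\ne0$, they determine the $u_l$ from their values on $\Gamma$. We solve them along rays in (a) and (b), and as Taylor series in $d$ in (c). In case (c) we have $|e^{i\omega\phi}|\le Ce^{-\tau\sigma d/2}$ on the support for $0\le d\le\tau^{-1/2}$. An error $O(d^N)$ therefore counts as $O(\tau^{-N})$, and a cutoff at $d\sim\tau^{-1/2}$ is harmless.

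The divergence of a formal vector solution is a formal scalar solution, so it vanishes if it vanishes on $\Gamma$. This condition determines $n\cdot u_l$ on $\Gamma$ recursively. Hence any tangential data on $\Gamma$ give a unique formal solution of the corresponding Maxwell equation, and its leading amplitude satisfies $u_0\cdot\nabla\phi=0$.

We truncate all series at an order that depends only on $A$. The amplitudes arise from \eqref{geom} by finitely many differentiations, integrations and uniformly nondegenerate changes of variables, so they are moderate when the data are.

We also solve the Neumann problem and the Maxwell problem at wave number $k$ exactly inside $\Gamma$. These are uniformly well posed for large $j$, because the domain is the image of $B$ under a map that is the identity on $\Omega_2$ and tends to the identity in $C^1$. By \eqref{geom}, dilation by $\rho$ turns $\Gamma$ into a surface with uniformly bounded derivatives of every order. Local elliptic estimates and extension operators for the dilated surface show that moderate data give solutions that are moderate outside $\Omega_2$, with moderate linear extensions across $\Gamma$. All the extended fields satisfy their equations to high order on $\Gamma$. As $\partial B$ is within $O(\kappa)$ of $\Gamma$, the resulting errors in $B$ are negligible.

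\begin{proof}[Proof of Lemma \ref{normal}]
We seek
\[
w=\sum_{l\ge0}\omega^{-l}w_l,\qquad E=e^{i\omega d}\sum_{l\ge1}\omega^{-l}E_l,\qquad q=\sum_{l\ge1}\omega^{-l}q_l,
\]
where $w_0$ is the field $w^J$ of the domain bounded by $\Gamma$. Suppose that the terms up to index $l$ are known. The second condition in \eqref{bc} reads $in\times E_{l+1}=(\gamma\curl w_l-\curl E_l)_T$, and it determines $E_{l+1}$. The field $E_{l+1}$ has zero flux through $\Gamma$, because formally $n\cdot E=\omega^{-2}n\cdot\curl\curl E$ is a surface curl. We can thus take $q_{l+1}$ harmonic with $\partial_nq_{l+1}=-n\cdot E_{l+1}$. Then $w_{l+1}$ is the solution of the homogeneous Maxwell equation with tangential trace $(E_{l+1}+\nabla q_{l+1})_T$. At the first step $E_1=i\gamma\,n\times h$ on $\Gamma$ and $q_1=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{beams}]
The function $\psi^\pm$ is $\kappa e^{\pm i\omega\theta_*\cdot(x-x_*)}$ times a moderate amplitude holomorphic on $\mathbb D$. We treat the plus sign; for the minus sign, replace $t$ by $-t$. We use the phase (b) for $\dot E$ and (c) for $\dot w$ and $\dot q$. Given $\dot E_T$, the normal condition in \eqref{lin} determines $\dot q$, and the first condition then determines $\dot w$. At each order, the remaining condition is a $2\times2$ linear system for the next amplitude of $\dot E_T$, always with the same matrix. We show that this matrix is injective and compute the leading term.

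On $\Gamma$, the leading amplitude of $\gamma^{-1}\curl\dot E$ is orthogonal to $\theta_*$, so it has the form $P_1t^\perp+P_2(ct-\sigma n)$. The data in the first condition of \eqref{lin} have order $\kappa\tau$. Since $\curl(\curl\dot w)=k^2\dot w$, the amplitude of $\curl\dot w$ at its leading order is parallel to the gradient of the phase (c), as long as that order is at least the order of $\dot w$. It thus has the form $P_3(t-in)$. The last condition in \eqref{lin} and the surface curl of the first prescribe
\[
-P_1,\qquad P_3-cP_2,\qquad-iP_3+\gamma\sigma P_2 .
\]
This system is invertible because $c+i\gamma\sigma\ne0$. For zero data we get $P_1=P_2=0$, which proves injectivity. Hence the formal solution exists.

By Lemma \ref{normal}, the right side of the last condition in \eqref{lin} is $i\omega\psi^+h$ to leading order. Indeed, $\gamma^{-1}\curl\curl v=i\omega\,n\times h$ to leading order, while the normal components of $\curl w$ and $\curl v$ have order $\omega^{-1}$. The surface curl annihilates the gradient in $D_\psi(w-v)$. To leading order it gives
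\[
n\cdot\curl(\dot w-\dot v)=-(1-\gamma)\,n\cdot\curl(\psi^+h\times n)=i\omega\psi^+(1-\gamma)\sigma\,h\cdot t .
\]
By invertibility, the curls have no terms of order greater than $\kappa\tau$. In particular $\dot E$ has order $\kappa$ and $\dot w$ has order at most $\kappa\tau$. At order $\kappa\tau$, after factoring out $i\omega\psi^+$, the system is
\[
-P_1=h\cdot t^\perp,\qquad P_3-cP_2=h\cdot t,\qquad-iP_3+\gamma\sigma P_2=(1-\gamma)\sigma\,h\cdot t .
\]
Thus $P_2=-\beta\,h\cdot t$ and $\gamma^{-1}\curl\dot E=-i\omega\psi^+V(n,\theta_*)h$, which is \eqref{launch}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{static}]
Take $z=0$. Let $\dot w$ be the sum, over all centers and signs, of the formal Maxwell solutions with phase (c) and $\dot w_T=-D_{\psi^\pm}w_0$. Then $w_0+\dot w$ solves the equation for $w^J$ in $B$ up to a negligible error. Its tangential trace on $\partial B$ is $O(\kappa^2\tau^{N_0})$, together with a fixed number of derivatives. By well-posedness and elliptic estimates on the fixed domain $B$, we have $H^J=h+\curl\dot w+O(\kappa^2\tau^{N_0})$ on $\partial B$.

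For the plus sign, the computation in the preceding proof gives the leading term $P_3(t-in)$ of $\curl\dot w$, with $-iP_3=-i\tau\sigma\psi^+h\cdot t$. This term is $\tau\sigma\psi^+(h\cdot t)(t-in)$. The minus sign contributes $\tau\sigma\psi^-(h\cdot t)(t+in)$. Their sum is the stated correction, and the lower order terms and the change from $x$ to $x^\sharp$ are $\lesssim\kappa$. The inward normal is $n-\nabla_T\psi+O(\kappa^2\tau^{N_0})$ by \eqref{lift}, which gives the second formula.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AGP} T. Aktosun, D. Gintides, and V. G. Papanicolaou, \emph{The uniqueness in the inverse problem for transmission eigenvalues for the spherically symmetric variable-speed wave equation}, Inverse Problems, 27 (2011).
\bibitem{ARRV} G. Alessandrini, L. Rondi, E. Rosset, and S. Vessella, \emph{The stability for the Cauchy problem for elliptic equations}, Inverse Problems, 25 (2009).
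\bibitem{ACH} L. Audibert, F. Cakoni, and H. Haddar, \emph{New sets of eigenvalues in inverse scattering for inhomogeneous media and their determination from scattering data}, Inverse Problems, 33 (2017).
\bibitem{CCMM16} F. Cakoni, D. Colton, S. Meng, and P. Monk, \emph{Stekloff eigenvalues in inverse scattering}, SIAM J. Appl. Math., 76 (2016).
\bibitem{CLM} J. Cama\~no, C. Lackner, and P. Monk, \emph{Electromagnetic Stekloff eigenvalues in inverse scattering}, SIAM J. Math. Anal., 49 (2017).
\bibitem{CZ} P. Caro and T. Zhou, \emph{On global uniqueness for an IBVP for the time-harmonic Maxwell equations}, Anal. PDE, 7 (2014).
\bibitem{CCMM17} S. Cogar, D. Colton, S. Meng, and P. Monk, \emph{Modified transmission eigenvalues in inverse scattering theory}, Inverse Problems, 33 (2017).
\bibitem{CM} S. Cogar and P. Monk, \emph{Modified electromagnetic transmission eigenvalues in inverse scattering theory}, SIAM J. Math. Anal., 52 (2020); arXiv:2005.14277.
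\bibitem{CK} D. Colton and R. Kress, \emph{Inverse Acoustic and Electromagnetic Scattering Theory}, 4th ed., Springer, 2019.
\bibitem{GPS} D. Gintides, N. Pallikarakis, and K. Stratouras, \emph{Uniqueness of a spherically symmetric refractive index using modified transmission eigenvalues}, Inverse Problems, 38 (2022).
\bibitem{GM} V. Guillemin and R. Melrose, \emph{The Poisson summation formula for manifolds with boundary}, Adv. Math., 32 (1979).
\bibitem{Harris} I. Harris, \emph{Approximation of the inverse scattering Steklov eigenvalues and the inverse spectral problem}, arXiv:2006.10567.
\bibitem{Kohn} W. Kohn, \emph{Variational methods in nuclear collision problems}, Phys. Rev., 74 (1948).
\bibitem{MP} J. R. McLaughlin and P. L. Polyakov, \emph{On the uniqueness of a spherically symmetric speed of sound from transmission eigenvalues}, J. Differential Equations, 107 (1994).
\bibitem{Monk} P. Monk, \emph{Finite Element Methods for Maxwell's Equations}, Oxford University Press, 2003.
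\bibitem{NSU} A. Nachman, J. Sylvester, and G. Uhlmann, \emph{An $n$-dimensional Borg--Levinson theorem}, Comm. Math. Phys., 115 (1988).
\bibitem{Rayleigh} Lord Rayleigh, \emph{On the dynamical theory of gratings}, Proc. Roy. Soc. London Ser. A, 79 (1907).
\bibitem{Simon} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., AMS, 2005.
\bibitem{Zelditch} S. Zelditch, \emph{Inverse spectral problem for analytic domains I: Balian--Bloch trace formula}, Comm. Math. Phys., 248 (2004).
\end{thebibliography}

\end{document}
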